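\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[square,numbers,sort&compress]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Building All Eigenfunctions with Commuting Operators of Low Order:\\ Krall-Sheffer and Calogero-Moser Systems in $n$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every Krall-Sheffer operator in $n\geq 2$ variables, we give explicit commuting operators of order at most two and prove that they act irreducibly on every eigenspace. All eigenfunctions of degree $N$ are thus built from any one of them, in a number of steps which is linear in $N$. The proof needs no classification, isometries or positivity. For the Calogero-Moser system with harmonic potential and any number $n\geq 3$ of particles, two commuting operators, of orders two and three, build all eigenfunctions from the Hermite polynomials of the centre of mass. We determine exactly the couplings for which they act irreducibly, and show that operators of order two are not enough.
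\end{abstract}

\section{Introduction}

A quantum system with $n$ degrees of freedom is {\em maximally superintegrable} if its Hamiltonian $L$ is one of $2n-1$ independent differential operators commuting with $L$ (see the review \cite{MPW}). These commuting operators, or {\em integrals}, preserve each eigenspace. They give a full account of the degeneracy of an eigenvalue when they act {\em irreducibly}, for then one eigenfunction generates all the others. A count of independent integrals does not decide whether this happens, nor which integrals are needed.

Fordy \cite{F} developed this way of building eigenfunctions for several systems. For a 2 dimensional operator from the list of Krall and Sheffer \cite{KS}, and for a 3 dimensional extension of it, he obtained all the polynomial eigenfunctions from those in a single variable. His integrals are deformations of products of Killing vectors (see also \cite{FS}), so rely upon the metric having constant curvature. For the Calogero-Moser system with harmonic potential he treated 2 and 3 particles. With 3 particles, his construction reaches only the eigenfunctions which depend upon the centre of mass and the relative radius.

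Harnad, Vinet, Yermolayeva and Zhedanov \cite{HVYZ} proved that the nine Krall-Sheffer operators in 2 dimensions are superintegrable. In arbitrary dimension, the closest earlier result known to us is that of Iliev \cite{I}. He proved irreducibility for the operator on the simplex (the generic system on the sphere), using explicit bases of Jacobi polynomials and Racah difference operators. There are many other Krall-Sheffer operators when $n\geq 3$, such as those recently found by Xu \cite{X20,X26}, and their metrics need not have constant curvature. For the Calogero-Moser system \cite{C}, the construction of eigenfunctions by creation operators goes back to \cite{P,BHV}. Symmetry algebras were studied in \cite{JM,FH}, with sets of generators which grow with the number of particles. In particular, Jonke and Meljanac \cite{JM} use their generators to connect the states of a given energy.

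In Section \ref{Sec:Ladder} we prove an irreducibility theorem for {\em arbitrary} orthogonal polynomials in several variables, by restricting polynomials to a generic hyperplane. In Section \ref{Sec:KS} we construct integrals of order at most two for {\em every} Krall-Sheffer operator, in every dimension. Our main result, Theorem \ref{Th:KS}, is that they act irreducibly and build each eigenspace in a linear number of steps. We also show that non-degeneracy of the moment functional is essentially necessary for this, and that integrals of order at most two give maximal superintegrability. In Section \ref{Sec:CM} we complete the Calogero-Moser construction of \cite{F} for any number of particles, using just two integrals.

\section{Ladder Operators in $n$ Dimensions}\label{Sec:Ladder}

We work over $\C$, with $n\geq 2$. Let $S^N$ be the space of homogeneous polynomials of degree $N$ in $x_1,\dots,x_n$, and put
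$$
h_N=\dim S^N=\binom{N+n-1}{n-1},\qquad \theta_N=\frac{h_{N-1}}{h_N}=\frac{N}{N+n-1}.
$$
Suppose that $\C[x]=\bigoplus_{N\geq 0}V_N$, where $V_N$ consists of one polynomial
$$
P_F=F+\mbox{lower order terms}
$$
for each $F\in S^N$. We identify $V_N$ with $S^N$ through $P_F\leftrightarrow F$. Define a functional $\sigma$ by $\sigma(1)=1$ and $\sigma(V_N)=0$ for $N\geq 1$, and a bilinear form by $\la P,P'\ra=\sigma(PP')$.

In this section we assume the {\em 3 term relation}: multiplication by each $u\in S^1$ splits as
\begin{equation}\label{3term}
u=A_u^++A_u^0+A_u^-,\qquad A_u^\pm V_N\subset V_{N\pm1},\quad A_u^0V_N\subset V_N .
\end{equation}
Then $\sigma$ vanishes on the product of $V_N$ with any polynomial of lower degree, so the $V_N$ are mutually orthogonal. Consequently $A_u^-$ is adjoint to $A_u^+$, and $A_u^0$ is self-adjoint. Conversely, if the $V_N$ are orthogonal and the form is non-degenerate on each of them, then (\ref{3term}) holds by the usual argument (see \cite{DX}). Since $A_u^+P_F=P_{uF}$, the raising operators are injective.

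We are interested in the operators
$$
T_u=A_u^+A_u^-:V_N\rightarrow V_N .
$$
For the isotropic oscillator, $T_u$ is the number operator in the direction $u$. In general we have no commutation relations for the $T_u$, and will use only their images.

\subsection{Restriction to a Generic Hyperplane}

For a subspace $W\subset S^N$, let
$$
\delta(W)=\min_{0\neq u\in S^1}\dim\left(W\cap uS^{N-1}\right).
$$
The minimum is attained on a dense Zariski open set of $u$. The inequality below also follows from Green's hyperplane restriction theorem \cite{G}. We give a direct proof, since we need the case of equality.

\begin{lemma}\label{Lem:hyp}
For $N\geq 1$ we have $\delta(W)\leq\theta_N\dim W$, with equality only if $W=0$ or $W=S^N$.
\end{lemma}

\begin{proof}
Give $S^N$ an auxiliary $U(n)$-invariant Hermitian product. Let $\Pi$ and $\Pi_u$ be the orthogonal projections onto $W$ and $uS^{N-1}$. The eigenvalues of $B_u=\Pi\Pi_u\Pi$ lie in $[0,1]$, and the eigenvalue $1$ has multiplicity $\dim(W\cap uS^{N-1})$. Hence ${\rm tr}\,B_u\geq\delta(W)$. By Schur's lemma, the average of $\Pi_u$ over the unit sphere of $S^1$ is $\theta_N$ times the identity. Averaging ${\rm tr}\,B_u$ therefore gives the inequality.

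In the case of equality, continuity gives ${\rm tr}\,B_u=\delta(W)$ for every $u$, so $B_u$ is a projection. The operator $Y=(1-\Pi)\Pi_u\Pi$ then satisfies $Y^*Y=B_u-B_u^2=0$, so $\Pi$ commutes with $\Pi_u$. Thus $\Pi$ preserves every $uS^{N-1}$. If $u_1,\dots,u_N$ are pairwise non-proportional, then $\bigcap_j u_jS^{N-1}$ is the line through $u_1\cdots u_N$, so this product is an eigenvector of $\Pi$. Such $N$-tuples form a connected set, so the eigenvalue ($0$ or $1$) is the same for all of them. Their products span $S^N$, so $\Pi=0$ or $\Pi=1$.
\end{proof}

\begin{theorem}\label{Th:T}
Let $N\geq 1$. If the form is non-degenerate on $V_N$, then the operators $T_u$, $u\in S^1$, act irreducibly on $V_N$.
\end{theorem}

\begin{proof}
If $P\in V_{N-1}$ is orthogonal to $V_{N-1}$, then $A_u^+P$ is orthogonal to $V_N$, so $P=0$. The form is therefore non-degenerate on $V_{N-1}$ as well. For $u\neq 0$, the map $A_u^-:V_N\rightarrow V_{N-1}$ is then surjective, being the adjoint of an injective map. Hence $T_u$ is self-adjoint, with image $uS^{N-1}$ and kernel $(uS^{N-1})^\perp$. Here $\perp$ refers to the bilinear form.

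For any subspace $W$, it follows that
\begin{align*}
\dim T_uW&=\dim W-\dim\left(W\cap(uS^{N-1})^\perp\right)\\
&=\dim W-h_N+\dim\left(W^\perp+uS^{N-1}\right)=h_{N-1}-\dim\left(W^\perp\cap uS^{N-1}\right).
\end{align*}
Suppose that $T_uW\subset W'$ for all $u$. Taking $u$ generic and applying Lemma \ref{Lem:hyp} to $W^\perp$, we obtain
\begin{equation}\label{growth}
\delta(W')\geq h_{N-1}-\delta(W^\perp)\geq h_{N-1}-\theta_N(h_N-\dim W)=\theta_N\dim W .
\end{equation}
If $W$ is invariant, we may take $W'=W$. Lemma \ref{Lem:hyp} then gives $W=0$ or $W=S^N$.
\end{proof}

\subsection{The Number of Steps}

Irreducibility alone shows that $h_N-1$ steps suffice to build $V_N$, and $h_N$ grows like $N^{n-1}$. The inequality (\ref{growth}) gives a linear bound.

We use Green's theorem \cite{G} in the following form (see also \cite[Theorem 2.7]{Gre}): {\em if $W^{\rm lex}$ is spanned by the first $\dim W$ monomials of degree $N$ in lexicographic order, then $\delta(W)\leq\delta(W^{\rm lex})$.} When $\dim W\leq h_k$, with $1\leq k\leq N$, we have $W^{\rm lex}=x_1^{N-k}U$ for some $U\subset S^k$, and $\delta(W^{\rm lex})=\delta(U)$. By Lemma \ref{Lem:hyp} in degree $k$,
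\begin{equation}\label{small}
\dim W\leq h_k\quad\Rightarrow\quad\delta(W)\leq\theta_k\dim W .
\end{equation}

\begin{Prop}\label{Prop:steps}
Let $N\geq 2n$, let the form be non-degenerate on $V_N$, and let $0\neq P\in V_N$. Then $V_N$ is spanned by the polynomials $T_{u_1}\cdots T_{u_t}P$ with $t\leq 12nN$.
\end{Prop}

\begin{proof}
Let $W_t(P)$ be the span of such polynomials with at most $t$ factors, and let $w_t$ be its dimension. By (\ref{growth}) and (\ref{small}), $w_{t+1}\geq(\theta_N/\theta_k)w_t$ whenever $w_{t+1}\leq h_k$.

Put $k_1=N-\lfloor N/2n\rfloor$, so that $N-k_1\geq N/4n$, and let $1\leq k\leq k_1$. If $w_t\geq h_{k-1}$ and $w_{t+s}\leq h_k$, then $(\theta_N/\theta_k)^s\leq 1/\theta_k$. The function $(k+n-1)\log(1/\theta_k)$ decreases with $k$, so
$$
s\leq\left(1-\frac{\log\theta_N}{\log\theta_k}\right)^{-1}\leq\frac{N+n-1}{N-k}<6n .
$$
Starting from $w_0=h_0=1$, induction gives $w_{6nk}>h_k$ for $1\leq k\leq k_1$. Also
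$$
\frac{h_{k_1}}{h_N}\geq\left(\frac{k_1}{N}\right)^{n-1}\geq\left(1-\frac{1}{2n}\right)^{n-1}>\frac12 .
$$
Thus $\dim W_{6nN}(P)>h_N/2$ for every non-zero $P$. If a non-zero $P'\in V_N$ were orthogonal to $W_{12nN}(P)$, then $W_{6nN}(P')$ would be orthogonal to $W_{6nN}(P)$, by self-adjointness. This is impossible, since their dimensions sum to more than $h_N$.
\end{proof}

\section{Krall-Sheffer Operators in $n$ Dimensions}\label{Sec:KS}

We consider the $n$ dimensional form of the {\em admissible} operators of \cite{KS}:
\begin{equation}\label{L}
L=\sum_{i,j}g^{ij}\pa_i\pa_j+\sum_i(\beta x_i+\kappa_i)\pa_i,\qquad g^{ij}=g^{ji}=\alpha x_ix_j+\mbox{terms of degree}\leq1,
\end{equation}
where $\beta+k\alpha\neq0$ for $k=0,1,2,\dots$. This condition says that the eigenvalues
$$
\lambda_N=N\left((N-1)\alpha+\beta\right)
$$
are distinct. The corresponding eigenspaces $V_N$ give a decomposition of $\C[x]$ as in Section \ref{Sec:Ladder}, and hence a functional $\sigma$ and a bilinear form.

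\begin{Def}
An admissible operator is a {\em Krall-Sheffer operator} if its eigenspaces $V_N$ are mutually orthogonal and the form is non-degenerate on each of them.
\end{Def}

No positivity is assumed. A translation removes the $\kappa_i$, and we then have $V_1=S^1$. For $u=\sum u_ix_i$ and $v=\sum v_ix_i$, we separate
$$
g(u,v)=\sum_{i,j}g^{ij}u_iv_j=\alpha uv+u\circ v+f(u,v)
$$
into its quadratic, linear and constant parts. With $E=\sum x_i\pa_i$, this gives $L=\alpha E(E-1)+\beta E+\Delta_1+\Delta_0$, where
$$
\Delta_1=\sum_{i,j}(x_i\circ x_j)\pa_i\pa_j,\qquad\Delta_0=\sum_{i,j}f(x_i,x_j)\pa_i\pa_j .
$$
We also put $\ell_u=\sum_j(u\circ x_j)\pa_j$ and $\pa_u=\sum_jf(u,x_j)\pa_j$. From $\sigma(L(uv))=0$ we find $f(u,v)=-(\alpha+\beta)\la u,v\ra$, so $f$ is non-degenerate for a Krall-Sheffer operator. Finally, we write
$$
d_N=\lambda_{N+1}-\lambda_N=2N\alpha+\beta,\qquad\gamma=\beta(\beta-2\alpha).
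$$

\subsection{The Commuting Operators}

We begin with the first order operators
$$
K_u=[L,u]=u(2\alpha E+\beta)+2\ell_u+2\pa_u,\qquad u\in S^1,
$$
and, writing $\{\,,\}$ for the anticommutator, define
\begin{subequations}\label{RMQ}
\begin{align}
R_{u,v}&=[K_u,K_v],\\
M_u&=[L,K_u]-2\alpha\{L,u\}-\gamma u,\label{M}\\
Q_u&=K_u^2-4\alpha\,uLu-\gamma u^2-\{u,M_u\}.
\end{align}
\end{subequations}
The first has order at most one and the others have order at most two. Since $M_u$ is linear in $u$ and $Q_u$ is quadratic, all these operators span a finite dimensional space.

For $n=1$, (\ref{M}) is a defining relation of the Jacobi algebra \cite{GLZ}, and $Q_u$ corresponds to its Casimir. For the triangle, the appearance of an integral in the double commutator $[L,[L,u]]$ is one of the relations of the rank two Jacobi algebra \cite{CTVZ}.

\begin{Prop}\label{Prop:comm}
An admissible $L$ commutes with every $M_u$ if and only if the 3 term relation (\ref{3term}) holds. In that case it also commutes with every $Q_u$ and $R_{u,v}$. In particular, this is so for every Krall-Sheffer operator.
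\end{Prop}

\begin{proof}
The block of $M_u$ from $V_N$ to $V_k$ is that of $u$, multiplied by
$$
(\lambda_k-\lambda_N)^2-2\alpha(\lambda_k+\lambda_N)-\gamma=(\lambda_k-\lambda_{N+1})(\lambda_k-\lambda_{N-1}).
$$
The eigenvalues are distinct, so $M_u$ is block diagonal exactly when (\ref{3term}) holds. On $V_N$ we then have
\begin{equation}\label{KM}
K_u=d_NA_u^+-d_{N-1}A_u^-,\qquad M_u=-d_Nd_{N-1}A_u^0 .
\end{equation}
The only possible off-diagonal blocks of $[K_u,K_v]$ go from $V_N$ to $V_{N\pm2}$. These are multiples of the corresponding blocks of $[u,v]=0$, so $[L,R_{u,v}]=0$.

For $Q_u$, we drop the suffix. Using $[L,M]=0$, we have
$$
[L,u^2]=\{K,u\},\qquad[L,\{u,M\}]=\{K,M\},\qquad[L,uLu]=KLu+uLK .
$$
Since $Lu=uL+K$, we have $KuL+LuK=KLu+uLK$, so $\{K,\{L,u\}\}=2[L,uLu]$. Hence
$$
[L,K^2]=\left\{K,\,2\alpha\{L,u\}+\gamma u+M\right\}=\left[L,\,4\alpha\,uLu+\gamma u^2+\{u,M\}\right].
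$$
\end{proof}

Collecting terms of equal degree in (\ref{RMQ}) gives the explicit forms
\begin{subequations}
\begin{align}
M_u&=2\ell_u(2\alpha E+\beta-2\alpha)-2\alpha u\Delta_1+2[\Delta_1+\Delta_0,\ell_u]+2[\Delta_1,\pa_u],\label{Mexp}\\
R_{u,v}&=4[\ell_u,\ell_v]+4\alpha(v\pa_u-u\pa_v)+4[\ell_u,\pa_v]+4[\pa_u,\ell_v].\label{Rexp}
\end{align}
\end{subequations}
For $w\in V_1$, the constant term of $R_{u,v}w$ is $4f(u,v\circ w)-4f(v,u\circ w)$. This must vanish when $R_{u,v}$ preserves $V_1$. Under (\ref{3term}), the last two terms of (\ref{Rexp}) therefore cancel, and
$$
c(u,v,w)=f(u\circ v,w)\quad\mbox{is totally symmetric.}
$$

The action of an integral on $P_F$ can be read off from the leading term $F$. For example, if $F\in S^N$, then
$$
M_uP_F=P_G,\quad\mbox{with}\quad G=2d_{N-1}\ell_uF-2\alpha u\Delta_1F .
$$

\subsection{Building Eigenfunctions}

The link with Section \ref{Sec:Ladder} is that, on each eigenspace, $T_u$ is a quadratic expression in our integrals.

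\begin{lemma}\label{Lem:TQ}
If (\ref{3term}) holds and $N\geq1$, then on $V_N$
\begin{equation}\label{TQ}
4(d_N-\alpha)(d_{N-1}-\alpha)\,T_u=-Q_u+\frac{M_u^2}{d_{N-1}^2}-\frac{2M_{u\circ u}}{d_{N-1}}+2d_Nf(u,u).
\end{equation}
The coefficient of $T_u$ is non-zero unless $N=1$ and $\beta=\alpha$.
\end{lemma}

\begin{proof}
Put $T=T_u$, $T'=A_u^-A_u^+$ and $Z=A_u^0$. On $V_N$, the diagonal blocks of $u^2$, $uLu$ and $K_u^2$ are, respectively,
$$
T+T'+Z^2,\qquad\lambda_{N-1}T+\lambda_{N+1}T'+\lambda_NZ^2,\qquad-d_{N-1}^2T-d_N^2T' .
$$
The diagonal block of the identity $[u,[u,L]]=2g(u,u)$ therefore gives
\begin{equation}\label{Tprime}
(d_N+\alpha)T'=(d_{N-1}-\alpha)T-\alpha Z^2-A^0_{u\circ u}-f(u,u).
\end{equation}
Using (\ref{KM}) and $4\alpha\lambda_k+\gamma=d_kd_{k-1}$, we also find
$$
Q_u=-2d_N(d_N+\alpha)T'-2d_{N-1}(d_{N-1}-\alpha)T+d_Nd_{N-1}Z^2 .
$$
Eliminating $T'$, we obtain
$$
Q_u=-4(d_N-\alpha)(d_{N-1}-\alpha)T+d_N^2Z^2+2d_N\left(A^0_{u\circ u}+f(u,u)\right),
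$$
which is (\ref{TQ}), by (\ref{KM}). The last statement follows from admissibility, since $d_N-\alpha=\beta+(2N-1)\alpha$ and $d_{N-1}-\alpha=\beta+(2N-3)\alpha$.
\end{proof}

\begin{theorem}\label{Th:KS}
Let $L$ be any Krall-Sheffer operator in $n\geq2$ variables.
\begin{enumerate}
\item The integrals (\ref{RMQ}) act irreducibly on every eigenspace $V_N$. For $N\geq2$, the operators $M_u$ and $Q_u$ already do so.
\item If $N\geq2n$ and $0\neq P\in V_N$, then $V_N$ is spanned by the polynomials obtained by applying at most $24nN$ of the operators $M_u$, $Q_u$ to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $N=0$ is trivial. Unless $N=1$ and $\beta=\alpha$, both statements follow from Lemma \ref{Lem:TQ}, together with Theorem \ref{Th:T} and Proposition \ref{Prop:steps}.

Let $N=1$ and $\beta=\alpha$, so that $\alpha\neq0$. On $V_1$ we have $M_u=2\beta\ell_u$. By (\ref{Rexp}), our integrals therefore generate all the rotations $v\pa_u-u\pa_v$ of the non-degenerate form $f$ on $V_1$. These act irreducibly if $n\geq3$.

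If $n=2$, a proper invariant subspace is a line $\C u$ with $f(u,u)=0$ and $w\circ u\in\C u$ for all $w$. Then $f(u\circ u,w)=f(w\circ u,u)=0$, so $u\circ u=0$, and hence $\ell_u^2=0$ on $V_1$. Equation (\ref{Tprime}) reduces to $4\alpha A_u^-A_u^+=0$ on $V_1$. The form then vanishes on the 2 dimensional subspace $A_u^+V_1$ of the 3 dimensional space $V_2$, which contradicts non-degeneracy.
\end{proof}

By Burnside's theorem, {\em every} linear map of $V_N$ is a polynomial in the operators (\ref{RMQ}).

As in \cite{F}, we can always start from an ``edge'' of eigenfunctions in one variable. The $n$ quadratic equations $u\circ u=tu$ have the simple solution $(u:t)=(0:1)$ in $\mathbb{P}^n$, so, by B\'ezout's theorem, they have a solution with $u\neq0$. For this $u$, $L$ acts on $\C[u]$ as the hypergeometric type operator
$$
\left(\alpha u^2+tu+f(u,u)\right)\frac{d^2}{du^2}+\beta u\frac{d}{du}.
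$$
{\em The polynomial eigenfunctions of this ordinary differential operator thus generate all those of $L$.}

\begin{rem}
Linear growth in $N$ cannot be improved. For $L=\sum\pa_i^2-E$ we have $M_u=R_{u,v}=0$, and $Q_u$ acts on leading terms as $-4u\pa_u-2f(u,u)$. At least $N$ steps are then needed to pass from $x_1^N$ to $x_2^N$. We have not tried to optimise the constant $24n$.
\end{rem}

For special values of the parameters in a family of Krall-Sheffer operators, the identities $[L,M_u]=0$ persist but the form may degenerate. The following criterion applies to each eigenspace separately.

\begin{Prop}\label{Prop:iff}
Let $L$ be admissible and commute with every $M_u$. Let $N\geq2$, and suppose that the form is not identically zero on $V_N$. Then the integrals (\ref{RMQ}) act irreducibly on $V_N$ if and only if the form is non-degenerate on $V_N$.
\end{Prop}

\begin{proof}
Sufficiency follows from Theorem \ref{Th:T} and Lemma \ref{Lem:TQ}. Conversely, $L$ and $u$ are self-adjoint, so $M_u$ and $Q_u$ are self-adjoint and $R_{u,v}$ is skew. They all preserve the radical of the form on $V_N$, which is a proper subspace.
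\end{proof}

\subsection{Maximal Superintegrability}

The same operators extend the superintegrability theorem of \cite{HVYZ} to all dimensions.

\begin{Prop}
Every Krall-Sheffer operator in $n\geq2$ variables belongs to a set of $2n-1$ integrals, of order at most two, whose principal symbols are functionally independent.
\end{Prop}

\begin{proof}
We identify momenta $\xi$ with elements of $S^1$. By (\ref{Mexp}), the symbol of $M_u$ at $x=0$ is $2c(u,\xi,\xi)$. The symbol of $Q_u$ is therefore
$$
4\left(f(u,\xi)^2+2f(u,\xi)\,(u\circ\xi)(x)-c(u,\xi,\xi)\,u(x)\right)+O(|x|^2).
$$
Let $q_{u,v}$ be its polarisation in $u$. We compute differentials at a point $(0,\xi_0)$ with $f(\xi_0,\xi_0)\neq0$. The $\xi$-differentials of the $q_{\xi_0,v}$, $v\in S^1$, span $n$ dimensions. If $u,v\perp\xi_0$, then $q_{u,v}$ has zero $\xi$-differential, and its $x$-differential is
$$
-2\left(c(u,\xi_0,\xi_0)\,v+c(v,\xi_0,\xi_0)\,u\right).
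$$
If $c(v,\xi_0,\xi_0)\neq0$, this is injective in $u\in\xi_0^\perp$, giving $n-1$ further dimensions.

Such $\xi_0$ and $v$ exist unless the cubic form $c(\xi,\xi,\xi)$ is invariant under all rotations, which forces $c=0$. In that case $\Delta_1=0$, so $L$ commutes with the rotations $v\pa_{\xi_0}-\xi_0\pa_v$. For $v\perp\xi_0$, their symbols have differentials $f(\xi_0,\xi_0)v$, which supply the $n-1$ further dimensions.

In both cases, the $2n-1$ differentials span the annihilator of the Hamiltonian vector field of the symbol of $L$. This annihilator contains the non-zero differential of that symbol, so one of the integrals may be exchanged for $L$.
\end{proof}

\subsection{Examples}

\paragraph{The 3 dimensional operator of \cite{F}.} Here
$$
L=E(E-1)+\beta E-y\pa_y^2-z\pa_z^2+\kappa_1\pa_x+\kappa_2\pa_y+\kappa_3\pa_z .
$$
For $u=x+\kappa_1/\beta$, modulo $L$ and constants,
$$
\tfrac12M_u=xz\pa_z^2+(\kappa_1z-\kappa_3x)\pa_z+xy\pa_y^2+(\kappa_1y-\kappa_2x)\pa_y .
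$$
This is the sum $I_1+I_2$ of two integrals which were derived in \cite{F} from Killing vectors.

\paragraph{The simplex.} Let $x_{n+1}=1-x_1-\dots-x_n$, with weight $w=\prod_{i=1}^{n+1}x_i^{\gamma_i}$ and Iliev's second order integrals ${\cal L}_{ij}$ \cite{I}. Here $\alpha=-1$ and $\beta=-\sum(\gamma_i+1)$. For $u=\sum_{i=1}^{n+1}u_ix_i\in V_1$, we have $R_{u,v}=0$ and, up to additive constants,
$$
M_u=2\sum_{i<j}(u_i+u_j){\cal L}_{ij},\qquad Q_u=-4\sum_{i<j}u_iu_j{\cal L}_{ij}.
$$
Indeed, the principal symbols agree, and a self-adjoint integral of order at most one is constant. The Rodrigues polynomials $U_a=w^{-1}\pa^a(x^ax_{n+1}^Nw)$, with $a=(a_1,\dots,a_n)$ and $|a|=N$, satisfy the classical biorthogonality relation (see \cite{DX})
$$
\la U_a,P_{x^b}\ra=(-1)^N\delta_{ab}\,\frac{a!\,(\gamma_{n+1}+1)_N\prod_{i\leq n}(\gamma_i+1)_{a_i}}{(-\beta)_{2N}},\qquad |b|=N.
$$
These identities extend analytically from $\gamma_i>-1$ to all admissible parameters. Theorem \ref{Th:KS} therefore gives irreducibility whenever $L$ is admissible and no $\gamma_i$ is a negative integer. This recovers the theorem of \cite{I} and removes its conditions on the partial sums of the $\gamma_i$.

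\paragraph{A metric of non-constant curvature.} On the cone $t>|y|$, $y\in\mathbb{R}^2$, the weight $(t^2-|y|^2)^{\nu-3/2}e^{-t}$, with $\nu>\frac12$, has the Krall-Sheffer operator \cite{X20}
$$
L=t(\pa_t^2+\pa_1^2+\pa_2^2)+2(y_1\pa_1+y_2\pa_2)\pa_t+(2\nu-t)\pa_t-y_1\pa_1-y_2\pa_2 .
$$
With $t=r^2/4$, the metric is $dr^2+\frac14r^2ds^2$, where $ds^2$ is that of the unit hemisphere, parametrised by $y/t$. The scalar curvature is $3/(2t)$, so every Killing vector annihilates $t$. However,
$$
\tfrac12M_{y_1}=y_1(\pa_t^2+\pa_1^2-\pa_2^2)+2t\pa_t\pa_1+2y_2\pa_1\pa_2+(2\nu-t)\pa_1-y_1\pa_t
$$
contains $\pa_t^2$. This integral cannot be obtained by deforming products of Killing vectors.

\section{The Rational Calogero-Moser System with Harmonic Potential ($n$ Dimensional Case)}\label{Sec:CM}

We now consider $n\geq3$ particles, with
\begin{equation}\label{H}
H=\sum_i\pa_i^2-\frac14|q|^2-2p(p+1)\sum_{i<j}\frac{1}{(q_i-q_j)^2},
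\end{equation}
where the frequency has been scaled to $\frac12$ and $p\in\C$. Removing the gauge factor $\prod_{i<j}(q_i-q_j)^{-p}e^{-|q|^2/4}$ turns $H$ into $L-\mu/2$, where $\mu=n-pn(n-1)$ and
$$
L=\Delta-E,\qquad\Delta=\sum_i\pa_i^2-2p\sum_{i<j}\frac{\pa_i-\pa_j}{q_i-q_j},\qquad E=\sum_iq_i\pa_i .
$$
This operator acts on {\em symmetric} polynomials. Let $\Lambda_N$ be the space of those which are homogeneous of degree $N$. For any operator $I$ we put $\hat I=e^{\Delta/2}Ie^{-\Delta/2}$. Since $\hat L=-E$, the eigenspace with eigenvalue $-N$ is $V_N=e^{-\Delta/2}\Lambda_N$ (see \cite{BF}).

\subsection{The Commuting Operators}

We use the Dunkl operators
$$
D_i=\pa_i-p\sum_{j\neq i}\frac{1}{q_i-q_j}(1-s_{ij}),
$$
where $s_{ij}$ exchanges $q_i$ and $q_j$. The following facts are standard (see \cite{DX}). The $D_i$ commute. Their Laplacian $\sum D_i^2$ restricts to $\Delta$ on symmetric functions, and we denote it by the same letter. We have $[\Delta,q_i]=2D_i$ and $[\Delta,|q|^2]=4E+2\mu$. Any permutation invariant polynomial in the $q_i$ and $D_i$ acts on symmetric functions as a differential operator.

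We separate the centre of mass by setting
$$
u=\frac{1}{\sqrt n}\sum_jq_j,\qquad y_i=q_i-\frac1n\sum_jq_j,\qquad\nabla_i=D_i-\frac1n\sum_jD_j .
$$
Both $u$ and $\pa_u=\sum_j\pa_j/\sqrt n$ commute with all the $y_i$ and $\nabla_i$. With $\pi_k=\sum y_i^k$, the ring of symmetric polynomials is $\C[u,\pi_2,\dots,\pi_n]$. Moreover, $|q|^2=u^2+\pi_2$ and $\Delta=\pa_u^2+\Delta'$, where $\Delta'=\sum\nabla_i^2$. We define
\begin{subequations}
\begin{align}
L_1&=\pa_u^2-u\pa_u,\\
\Omega&=|q|^2\Delta-E(E+\mu-2),\\
J&=\sum_i(y_i-\nabla_i)(y_i\pa_u-u\nabla_i)\nabla_i .
\end{align}
\end{subequations}
The first two have order two. The operator $\Omega$ is the angular Calogero-Moser operator \cite{FLP}, which is the one used in \cite{F}. The operator $J$ has order three.

Conjugation gives $\widehat{u-\pa_u}=u$ and $\widehat{y_i-\nabla_i}=y_i$, whilst fixing $\pa_u$ and $\nabla_i$. Also $[\Delta,\Omega]=0$. Hence
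\begin{equation}\label{hats}
\hat L_1=-u\pa_u,\qquad\hat\Omega=\Omega,\qquad\hat J=Z_+\pa_u-uZ_-,
\end{equation}
where $Z_+=\sum y_i^2\nabla_i$ and $Z_-=\sum y_i\nabla_i^2$. All three preserve degree, so $L_1$, $\Omega$ and $J$ commute with $L$.

\subsection{Building Eigenfunctions}

Let $\cal B$ be the algebra generated by the {\em two} integrals $L_1$ and $J+\Omega$. The operator $\hat J+\hat\Omega$ is a sum of five eigenvectors of ${\rm ad}(u\pa_u)$, with distinct eigenvalues. Those with eigenvalues $-2,-1,1,2$ are
$$
\pi_2\pa_u^2,\qquad Z_+\pa_u,\qquad-uZ_-,\qquad u^2\Delta',
$$
and the fifth has eigenvalue $0$. Each is obtained by applying a polynomial in ${\rm ad}(u\pa_u)$ to the sum. Thus $\cal B$ contains $J$ and $\Omega$ separately, as well as the integrals $C_2$ and $X$ defined by
$$
\hat C_2=\pi_2\pa_u^2,\qquad\hat X=Z_+\pa_u .
$$
With $C_1=0$, we define further elements of $\cal B$ by
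\begin{equation}\label{Ck}
C_{k+1}=\frac1k[X,C_k]+\frac1nC_2C_{k-1},\qquad k\geq2 .
\end{equation}
The starting point is the Hermite polynomial $He_N(u)=e^{-\Delta/2}u^N\in V_N$.

\begin{theorem}\label{Th:CM}
Let $n\geq3$.
\begin{enumerate}
\item For every $p$, a basis of $V_N$ is given by
\begin{equation}\label{basis}
\Phi_{N,m}=C_2^{m_2}\cdots C_n^{m_n}He_N(u),\qquad|m|=\sum_kkm_k\leq N .
\end{equation}
\item The two integrals $L_1$ and $J+\Omega$ act irreducibly on every $V_N$ if and only if $p$ is not a positive rational number whose denominator, in lowest terms, lies between $2$ and $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
On symmetric polynomials, $Z_+$ is the vector field $\sum_iy_i^2(\pa_i-\frac1n\sum_j\pa_j)$, so
$$
[Z_+,\pi_k]=k\left(\pi_{k+1}-\frac1n\pi_2\pi_{k-1}\right),\qquad\pi_1=0 .
$$
By induction, (\ref{Ck}) gives $\hat C_k=\pi_k\pa_u^k$. Hence
$$
e^{\Delta/2}\Phi_{N,m}=\frac{N!}{(N-|m|)!}\,u^{N-|m|}\pi_2^{m_2}\cdots\pi_n^{m_n},
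$$
and these form a basis of $\Lambda_N$. This proves the first statement.

For the second, we use Dunkl's form $(F,G)=(F(D)G)(0)$. It is symmetric and permutation invariant, with $q_i$ adjoint to $D_i$ (see \cite{DX}). By (\ref{hats}), $\hat L_1$ and $\hat\Omega$ are self-adjoint and $\hat J$ is skew. The algebra $\hat{\cal B}$ is therefore closed under adjoints, and preserves the radical of the form on $\Lambda_N$. This radical is a proper subspace, since $(u^N,u^N)=N!$.

Suppose that $F\in\Lambda_N$ is not in the radical. By the first statement, $(F,Bu^N)\neq0$ for some $B\in\hat{\cal B}$, so $(B^*F,u^N)\neq0$. The orthogonal projection of $\Lambda_N$ onto $\C u^N$ is a polynomial in $u\pa_u$. Hence $\hat{\cal B}F$ contains $u^N$, and so is the whole of $\Lambda_N$. It follows that $V_N$ is irreducible exactly when the form is non-degenerate on $\Lambda_N$.

Dunkl, de Jeu and Opdam \cite{DJO} proved that the form is degenerate on the space of {\em all} polynomials if and only if $p=k+j/d$, with integers $k\geq0$ and $1\leq j<d\leq n$ (their multiplicity parameter is $-p$). These are the values excluded in the theorem. For any other $p$, permutation invariance shows that the form is non-degenerate on each $\Lambda_N$. For an excluded $p$, the radical is a non-zero, graded, permutation invariant ideal. The product of all permutations of a non-zero homogeneous element of it is a non-zero element of the radical on some $\Lambda_N$.
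\end{proof}

The polynomials (\ref{basis}) are, up to normalisation, the familiar states produced by creation operators \cite{P,BHV}. Here they arise from two fixed integrals, whatever the number of particles. Those with $m_3=\dots=m_n=0$ span the same space as the triangular array of \cite{F}. The first eigenfunction outside that space is $C_3He_3(u)=6\pi_3$.

\subsection{Second Order Operators are not Enough}

No single operator acts irreducibly on a complex space of dimension greater than one, so the number of integrals in the second part of Theorem \ref{Th:CM} is minimal. We now show that the order three is also minimal.

\begin{Prop}
Let $n\geq3$. Let $I$ be a permutation invariant differential operator of order at most two, with rational coefficients, which commutes with $L$ and preserves the symmetric polynomials. Then $I$ is a linear combination of $1$, $L$, $L_1$, $\Omega$ and
$$
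\Omega'=\pi_2\Delta'-E'(E'+\mu-3),\qquad E'=E-u\pa_u .
$$
In particular, $I$ preserves $V_N\cap\C[u,\pi_2]$, which is a proper non-zero subspace of $V_N$ for $N\geq3$.
\end{Prop}

\begin{proof}
The operator $\Omega'$ commutes with $L$ for the same reason as $\Omega$. The map $q\mapsto-q$ acts on $V_N$ as $(-1)^N$, so it commutes with $I$ on symmetric polynomials, and hence identically.

The second order symbol of $I$ is a Killing tensor of flat space, so is quadratic in the linear and angular momenta. Parity excludes mixed terms. Let $U$ be the standard $(n-1)$ dimensional representation of the symmetric group. The linear momenta transform as $\C\oplus U$ and the angular momenta as $U\oplus\bigwedge^2U$. In each case the two summands are irreducible, self-dual and inequivalent, so there are just two invariant quadratic forms. The resulting four symbols span the same space as those of $L$, $L_1$, $\Omega$ and $\Omega'$.

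After subtracting a combination of these operators, we have an integral of order at most one. Its symbol is a Killing vector, which is a rotation, by parity. No non-zero rotation is permutation invariant, so the remainder is a function. Since it commutes with $L$, it is constant.

Finally, $\Delta'\pi_2^k$ is a multiple of $\pi_2^{k-1}$, so all five operators preserve $\C[u,\pi_2]$. For $N\geq3$, this ring contains $He_N(u)$ but not $C_3He_N(u)$.
\end{proof}

This explains why the construction of \cite{F} for three particles stops at a triangular array: no choice of second order integrals can go further.

\subsection{Returning to the Original Coordinates}

Restoring the gauge factor, we obtain the eigenfunctions
$$
\phi_{N,m}=\prod_{i<j}(q_i-q_j)^{-p}\,e^{-|q|^2/4}\,C_2^{m_2}\cdots C_n^{m_n}He_N(u)
$$
of (\ref{H}), with eigenvalue $-N-\frac12(n-pn(n-1))$. They span all eigenfunctions which are the gauge factor times a symmetric polynomial. For $p\leq0$, and for every other coupling allowed by Theorem \ref{Th:CM}, the two integrals build each such eigenspace from any one of its non-zero elements.

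\end{document}
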